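# LONG-RANGE ORDER UP TO THE RANDOM FIELD CRITICAL REGION IN A MODEL OF RELAXOR FERROELECTRIC BEHAVIOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 12-state discretized Heisenberg model with two random Potts fields per spin, on the simple cubic lattice with $n$ spins at each site. For $n=1$, simulations by Fisch found order along the [111] directions. For large $n$ we prove that this order exists for every field strength $h_R\in[0,\infty]$, and that it persists to within $Cn^{-2/3}$ of the mean-field transition temperature. There are then eight ordered Gibbs states, whose local polarization obeys the mean-field square-root law. For $h_R>0$ we also prove that this law fails at distance $cn^{-2/3}$ or less, so the exponent $2/3$ is optimal. We do not treat $n=1$ or determine $\bar\eta$.

## I. INTRODUCTION

In the ${\bf O}_{12}$ model each spin is one of the twelve unit vectors along the [110] directions. With quenched disorder it is a model of relaxor ferroelectrics [1,2]. Fisch [3] simulated it on $128^3$ lattices with two random Potts fields per spin. At $h_R/J=3$ he found [111] order setting in at a sharp transition, with $\bar\eta=1.214\pm0.014$. His later simulations [4] gave slopes that vary with $h_R$, and left the behavior at strong fields open.

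Here we prove the existence of the [111] phase, for all nonnegative field strengths, when each site carries many spins. We follow the phase up to the random field critical region and find the exact order of that region's width.

Each site $x\in\mathbb Z^3$ carries spins $S_{x,1},\dots,S_{x,n}$, with average $m_x$. The Hamiltonian is

$$H=-\frac{nJ}{2}\sum_{\langle xx'\rangle}|m_x+m_{x'}|^2+h_R\sum_{x,i}\big(\delta_{S_{x,i},\hat u_{x,i}}+\delta_{S_{x,i},\hat v_{x,i}}\big).\tag{1}$$

The directions $\hat u,\hat v$ are independent and uniform on the twelve states. For $n=1$, Eq. (1) is the Hamiltonian of Ref. [3] plus a constant. The disorder average is $\mathbb E$ and the thermal average is $\langle\cdot\rangle$.

A spin has one of 144 types $\alpha=(\hat u,\hat v)$. Let $p_\alpha(s)\propto\exp[-h_R(\delta_{s,\hat u}+\delta_{s,\hat v})/T]$ be its law in the Potts fields alone, and define

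$$\psi_\alpha(\phi)=\log\sum_sp_\alpha(s)e^{\phi\cdot s},\qquad\bar\psi=\mathbb E\psi_\alpha,\qquad\rho=\mathbb E|\nabla\psi_\alpha(0)|^2,$$

$$\chi=\frac{1-\rho}{3},\qquad b=\frac{12J}{T},\qquad t=\chi-\frac1b,\qquad W(\phi)=\frac{|\phi|^2}{2b}-\bar\psi(\phi).$$

The reduced temperature $t$ vanishes at the mean-field transition $T_0\in[3.93J,4J]$, and nearby $t\asymp(T_0-T)/J$. For small $t>0$ we will see that $W$ has a minimizer $w_0$ along $(1,1,1)$. The mean-field polarization is $m_*=w_0/b$, and $|m_*|\asymp\sqrt t$.

**Theorem 1.** For each $\delta\in(0,1)$ there are $C_\delta,t_0>0$, independent of $n$ and of $h_R\in[0,\infty]$, with the following property. If $C_\delta n^{-2/3}\le t\le t_0$, there is a translation-covariant Gibbs state in which $\mathbb E\langle m_0\rangle$ is parallel to $(1,1,1)$ and

$$\mathbb E\langle|m_0-m_*|^4\rangle\le\delta|m_*|^4.\tag{2}$$

Almost surely there are eight distinct Gibbs states, polarized along the eight [111] directions.

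**Theorem 2.** Fix $h_R/J\in(0,\infty]$. There is $c>0$ such that, for large $n$ and $|t|\le n^{-2/3}$, every translation-covariant Gibbs state has $\mathbb E\langle|m_0|^4\rangle\ge cn^{-4/3}$. Hence (2) is false for $0<t\le c'n^{-2/3}$, with some $c'>0$.

The exponent is the one predicted by the Imry–Ma comparison [5] on the scale of the correlation length, which is the heuristic Ginzburg criterion for random fields [6]. Order in three dimensions has been proved for weak random fields by Bricmont and Kupiainen [7], Külske [8], Ding and Zhuang [9], and Chen et al. [10]. Ding, Liu and Xia [11] reached every fixed subcritical temperature of the Ising model. To our knowledge, none of these results gives the optimal dependence on the distance to criticality.

The difficulty is that at $t\asymp n^{-2/3}$ a domain wall costs only $nt^2\asymp n^{-1/3}$ per site. Thermal fluctuations and short-wavelength disorder each contribute an amount of order one per site. The usual coarse-graining for long-range models [12] therefore fails, and both contributions must be cancelled.

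We borrow the joint flip of spins and disorder from Ref. [9], and the multiscale counting from Fisher, Fröhlich and Spencer [13]. Shifting the field by a Green function has a precedent in the work of Crawford [14]. The main new step is the comparison in Lemma 3.

## II. ANALYTICAL PROCEDURES

Constants $c,C>0$ do not depend on $n$, $t$, $h_R$ or the volume. Distances use the sup norm, and "connected" allows diagonal steps. Until Sec. IV we take $0<t\le t_0$ with $t_0$ small, so $3\le b\le4$.

### A. The single-spin free energy

Put $\hat W=W-\min W$ and

$$\omega(\phi)=t|\phi|^2+\frac{|\phi|^4}{1+|\phi|^2}.$$

The function $\omega$ is convex, $\omega(\phi)\le2|\phi|^2$, and $\omega(\phi+\phi')\le8\omega(\phi)+8\omega(\phi')$. A *sign matrix* is $g={\rm diag}(\pm1,\pm1,\pm1)$.

**Lemma 1.** $W$ has exactly eight minimizers $w=gw_0$, where $w_0\parallel(1,1,1)$ and $|w_0|\asymp\sqrt t$. Moreover

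$$\hat W(\phi)\asymp\min_w\omega(\phi-w),\qquad|\nabla W(\phi)|\le C\,\frac{t^2+\omega(\phi)}{\sqrt t+|\phi|}.\tag{3}$$

*Proof.* Let $[\cdot]$ be the uniform average over $s$. Put $\tau=\phi\cdot s$, $z=[e^\tau]$ and $\ell_s=e^\tau/z-1$. Then

$$\psi_\alpha=\log z+\log(1+\varepsilon),\qquad\varepsilon=-\gamma(\ell_{\hat u}+\ell_{\hat v}).$$

With $\nu_j=1-e^{-jh_R/T}$, the coefficient $\gamma$ is $\gamma_1=\nu_1/(12-2\nu_1)\le1/10$ if $\hat u\ne\hat v$. It is $\gamma_2=\nu_2/(24-2\nu_2)\le1/22$ if $\hat u=\hat v$. Since $[\ell]=0$,

$$\mathbb E\varepsilon=0,\quad\mathbb E\varepsilon^2=\rho_2[\ell^2],\quad\mathbb E\varepsilon^3=-\rho_3[\ell^3],\quad\mathbb E\varepsilon^4=\rho_4[\ell^4]+6\gamma_1^4[\ell^2]^2,$$

where $\rho_k=(2-2^k/12)\gamma_1^k+2^k\gamma_2^k/12$. Thus $\rho=\rho_2<0.0174$, $\rho_3<0.0014$ and $\rho_4<0.0001$. Also $|T\partial_T\rho|<0.02$, which gives the relation between $t$ and $T$ stated above.

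Write $W=-\frac t2|\phi|^2+\mathcal U$. We have $[\tau^2]=|\phi|^2/3$ and $[\tau^4]=\frac14|\phi|^4-\frac1{12}\sum_j\phi_j^4\le\frac29|\phi|^4$. At fourth order, modulo multiples of $|\phi|^4$, the quantities $\log z,[\ell^2],[\ell^3],[\ell^4]$ contain $[\tau^4]$ with coefficients $\frac1{24},\frac7{12},\frac32,1$. Therefore

$$\mathcal U=\lambda_1|\phi|^4+\lambda_2\sum_j\phi_j^4+O(|\phi|^6),\qquad\lambda_2=\frac{1-7\rho_2-12\rho_3-6\rho_4}{288}>\frac1{340}.\tag{4}$$

We also need a global bound. The symmetry $\tau\to-\tau$ gives

$$z^3[\ell^3]=[(\cosh\tau-z)^2(4\cosh\tau+2z)]\ge0,\qquad z^2[\ell^2]\ge[\sinh^2\tau]\ge|\phi|^2/3.$$

Set $q=|\phi|^2/6$. From $\log(1+\varepsilon)\le\varepsilon-\varepsilon^2/2+\varepsilon^3/3$ we obtain

$$\mathcal U\ge q-\log z-\rho q(1-z^{-2}).$$

Since $[\tau^{2k}]\le\frac29|\phi|^{2k}$ for $k\ge2$, comparison of power series gives $z\le1+q+\frac23(e^q-1-q)$. Hence

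$$q-\log z\ge1-ze^{-q}\ge\frac{q^2}{3(2+2q+q^2)},\qquad1-z^{-2}\le\min(1,2q).$$

For $q\le7$ the fraction is at least $2\rho q\min(1,2q)$. For $q\ge7$ we use $\log z\le|\phi|\le0.93q$. In both cases $\mathcal U\ge c\min(|\phi|^4,|\phi|^2)$, and in particular $3\lambda_1+\lambda_2\ge c$.

Now put $\phi=\sqrt t\,p$. On bounded sets, with two derivatives,

$$W/t^2=-\tfrac12|p|^2+\lambda_1|p|^4+\lambda_2\sum_jp_j^4+O(t).$$

The polynomial is uniformly convex in $(p_1^2,p_2^2,p_3^2)$. It has eight nondegenerate minima, at $p_j^2=1/(12\lambda_1+4\lambda_2)$. These persist for small $t$, and stay on the diagonals by symmetry. For large $|p|$, the term $\mathcal U\asymp\min(|\phi|^4,|\phi|^2)$ dominates. This proves the first part of (3). The second follows from $|\nabla\mathcal U|\le C\min(|\phi|^3,|\phi|)$. ∎

### B. Removing the short-wavelength disorder

Let $P$ average a bond field over the six bonds at a site, and let $P^*$ average a site field over the two ends of a bond. Then $K=PP^*$ is the lazy simple random walk. For a bond field $\zeta$ put $\Phi=P\zeta$ and $D_x(\zeta)=\frac16\sum_{e\ni x}|\zeta_e-\Phi_x|^2$. For neighbors $x,x'$,

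$$\tfrac16\sum_{e\ni x}|\zeta_e|^2=|\Phi_x|^2+D_x,\qquad|\Phi_x-\Phi_{x'}|^2\le12(D_x+D_{x'}).\tag{5}$$

The associated bilinear form obeys $\sum_xD_x(\zeta,P^*a)=\sum_x\Phi_x\cdot((1-K)a)_x$.

Given the spins, let the $\zeta_e\in\mathbb R^3$ be independent Gaussians with means $b(P^*m)_e$ and covariance $3b/n$. Given $\zeta$, the spins are then independent, with laws proportional to $p_\alpha(s)e^{\Phi_x\cdot s}$. The field $\zeta$ has weight $e^{-n\mathcal H}$, where

$$\mathcal H=\sum_x\Big[\frac{D_x(\zeta)}{2b}+\hat W(\Phi_x)-y_x\cdot\psi(\Phi_x)\Big].$$

Here $\psi=(\psi_\alpha)$, and $y_x\in\mathbb R^{144}$ lists the frequencies of the types at $x$, each minus $1/144$. From now on $\alpha$ also denotes the whole disorder configuration.

The relevant scales are

$$\xi=\lceil t^{-1/2}\rceil,\qquad E=nt^2\xi^3,\qquad\sigma=(nt^{3/2})^{-1/2}.$$

The hypothesis of Theorem 1 says that $\sigma$ is small. Note that $E\ge\sigma^{-2}$ and $\sqrt t=\sigma^2nt^2$.

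Tile $\mathbb Z^3$ by *blocks* of side $\xi$, grouped into *boxes* of side $N\xi$. The absolute constant $N\ge9$, a multiple of 3, is fixed in Sec. III C. Let $\Lambda$ be a large cube made of boxes. Set $y_x=0$ within distance $4\xi$ of $\Lambda^c$. Freeze $\zeta_e=w_0$ on all bonds with an end within distance $2\xi$ of $\Lambda^c$. Call the resulting measure $\mu$ and its partition function $Z$.

Let $\kappa$ be the polynomial in $K$ that takes the value $[\sin(\xi\vartheta/2)/(\xi\sin(\vartheta/2))]^2$ at $K=\cos\vartheta$. Put

$$G=(1-\kappa)/(1-K),\qquad G_1=KG(1+\kappa).$$

These kernels have ranges at most $\xi-1$, $\xi-2$ and $2\xi$, respectively. The Fourier symbol of $\kappa$ is at most $C/(1+\xi^2k^2)$, and those of $G,G_1$ are at most $C\xi^2/(1+\xi^2k^2)$. Hence

$$\|\kappa\|_2^2\le C\xi^{-3},\qquad\|G\|_2^2+\|G_1\|_2^2\le C\xi,\qquad\|\nabla G\|_2^2+|G_1(0)|\le C.$$

Let $y^B$ be the restriction of $y$ to a block $B$, and define

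$$Y_x=\sum_B\sum_{|x'-x|\le2}\Big(\frac{|\kappa y^B|}{t^{3/2}}+\frac{|Gy^B|+|G_1y^B|}{t^{1/2}}+\frac{|\nabla Gy^B|}{t^{3/4}}\Big)_{x'},\qquad X_B=\xi^{-3}\sum_{x\in B}Y_x^4.$$

The variable $Y_x$ depends only on the disorder within distance $3\xi$. It is unchanged if a separate sign matrix acts on the disorder in each block, because this only permutes types. Hoeffding's inequality gives $\|Y_x\|_p\le C\sigma\sqrt p$, so

$$\mathbb E\exp\big(c\sqrt{X_B}/\sigma^2\big)\le2.\tag{6}$$

Let $h_x=y_x\cdot\nabla\psi(0)$ be the vector part of the random field. We change variables by

$$a=bGh,\qquad\zeta=f+P^*a,\qquad\phi=Pf,\qquad\Phi=\phi+Ka.$$

On frozen bonds $f=w_0$.

**Lemma 2.** We have

$$\mathcal H=-\frac b2\sum_xh_x\cdot(G_1h)_x+\sum_x\Big[\frac{D_x(f)}{2b}+\hat W(\phi_x)+R_x\Big].\tag{7}$$

The term $R_x$ depends only on $f$ at bonds touching $x$ or its neighbors, and on the disorder within distance $\xi$. It is invariant when one sign matrix acts on both. For every $\epsilon>0$,

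$$|R_x|\le\sum_{|x'-x|\le1}\big[\epsilon\hat W(\phi_{x'})+\sqrt t\,D_{x'}(f)\big]+\epsilon t^2+C_\epsilon t^2Y_x^4.\tag{8}$$

*Proof.* Let $\tilde\psi(\phi)=\psi(\phi)-\nabla\psi(0)\cdot\phi$. Expand the quadratic form, use $1=\kappa+(1-K)G$, and sum by parts. This gives (7) with

$$R_x=W(\Phi_x)-W(\phi_x)-(\kappa h)_x\cdot\phi_x-(\kappa y)_x\cdot\tilde\psi(\Phi_x)-\frac1{24}\sum_{x'\sim x}\big[(Gy)_x-(Gy)_{x'}\big]\cdot\big[\tilde\psi(\Phi_x)-\tilde\psi(\Phi_{x'})\big].$$

Write $Y=Y_x$ and $\Sigma=t^2+\sum_{|x'-x|\le1}\omega(\phi_{x'})$. By (3), $\Sigma\le C(t^2+\sum_{|x'-x|\le1}\hat W(\phi_{x'}))$. Also $|Ka|\le C\sqrt t\,Y$ at $x$ and its neighbors. We may take $\epsilon\le1/2$.

If $|(Ka)_x|\le\epsilon(\sqrt t+|\phi_x|)$, then (3) gives $|W(\Phi_x)-W(\phi_x)|\le C\epsilon\Sigma$. Otherwise the bound $|W(\phi)|\le C(\sqrt t+|\phi|)^4$ shows that this difference is at most $C_\epsilon t^2Y^4$.

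We have $|\nabla\tilde\psi(\phi)|\le C\min(1,|\phi|)$. So the next two terms are at most $Ct^{3/2}Y(|\phi_x|+\sqrt t\,Y)\le\epsilon\Sigma+C_\epsilon t^2Y^4$.

Finally, put $s=\min(1,|\phi_x|+|\phi_{x'}|+\sqrt t\,Y)$. By (5), each summand of the last term is at most

$$Ct^{3/4}Ys\big(|\phi_x-\phi_{x'}|+t^{3/4}Y\big)\le\tfrac16\sqrt t\,(D_x+D_{x'})+CtY^2s^2+Ct^2Y^2.$$

Since $s^4\le C(\Sigma+t^2Y^4)$, the last two terms are at most $\epsilon\Sigma+C_\epsilon t^2Y^4$. Rescaling $\epsilon$ gives (8). ∎

Let $F(\alpha)=\log Z-\frac{nb}2\sum_xh_x\cdot(G_1h)_x$. This is the logarithm of the partition function for the second sum in (7).

### C. Erasing a domain wall

Let $B^*$ be the union of a block $B$ and its 26 neighbors. Define

$$\Omega_x(w)=\omega(\phi_x-w)+\sqrt t\,D_x(f),\qquad\mathcal C_B=n\min_w\sum_{x\in B^*}\Omega_x(w),$$

with the minimum over the eight minimizers of $W$. A minimizing $w_B$ is the *label* of $B$.

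**Lemma 3.** Let $\Gamma$ be a finite union of blocks, and let $d(x)$ be the distance to $\Gamma$. Let $g_x$ be a field of sign matrices that is constant on each component of $\Gamma^c$, and equals 1 on $\Gamma$ and at the ends of frozen bonds. For a multiple $r\ge2\xi$ of $\xi$, put

$$U_0=\{d\le r\},\qquad U_1=\{r<d\le r+3\xi\},\qquad U=U_0\cup U_1.$$

There are absolute constants $c_1,C_1$ such that, for small $\epsilon$ and $\sigma^2\le\epsilon$,

$$\Big\langle\exp\Big(c_1\sum_{B^*\subset U_0}\mathcal C_B-C_1n\sum_{x\in U_1}\Omega_x(g_xw_0)\Big)\Big\rangle\le\exp\Big(F(g\alpha)-F(\alpha)+E\sum_{B\subset U}(C\epsilon+C_\epsilon X_B)\Big).\tag{9}$$

*Proof.* Let $I$ be the set of unfrozen bonds with both ends in $\{d\le r+2\xi\}$, and hold $f$ fixed off $I$. Let $\mathcal D_i=\frac1{2b}\sum_{U_i}D_x$ and $\mathcal D=\mathcal D_0+\mathcal D_1$. Set

$$\mathcal H_{\rm in}=\mathcal D+\sum_U\hat W(\phi_x)+\sum_{d(x)<r+3\xi}R_x.$$

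The other terms of the second sum in (7) do not involve $I$. They are invariant under $(f,\alpha)\to(gf,g\alpha)$. By (8), for both $\alpha$ and $g\alpha$,

$$\Big|\mathcal H_{\rm in}-\mathcal D-\sum_U\hat W\Big|\le\tfrac12\sum_U\hat W+C\sqrt t\,\mathcal D+\mathcal R,\qquad\mathcal R=t^2\sum_U(\epsilon+C_\epsilon Y_x^4).\tag{10}$$

*Reference Gaussian.* Let $v$ be the Gaussian field supported on $I$ with weight $e^{-n\mathcal D(v)}$, normalization $Z_0$ and expectation $\mathbf E$. Transience of $\mathbb Z^3$ and (5) give $|v_e|^2\le C\mathcal D(v)$ for every field supported on $I$. Hence $\mathbf E|v_e|^2\le C/n$. Also $\mathbf E\,n\mathcal D(v)=\frac32|I|\le C|U|$.

*Upper bound.* Let $\bar\phi$ be the mean of $\phi$ on $B^*$. Let $w$ and $w_x$ be minimizers of $W$ nearest to $\bar\phi$ and $\phi_x$. Then $|w_x-w|\le2|w_x-\phi_x|+2|\phi_x-\bar\phi|$ and $\omega(w_x-w)\le Ct|w_x-w|^2$. By (3),

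$$\omega(\phi_x-w)\le C\hat W(\phi_x)+Ct|\phi_x-\bar\phi|^2.$$

For small $c_1$ it follows that

$$\frac{c_1}n\sum_{B^*\subset U_0}\mathcal C_B\le\tfrac12\sum_U\hat W+C\sqrt t\,\mathcal D+Q,\qquad Q=Cc_1t\sum_{B^*\subset U_0}\sum_{x\in B^*}|\phi_x-\bar\phi|^2.$$

The Poincaré inequality and (5) give $Q\le\mathcal D_0/4$ if $c_1$ is small. So the product of $e^{-n\mathcal H_{\rm in}}$ and the exponential on the left of (9) is at most $e^{-n\Psi+n\mathcal R}$, where

$$\Psi=(1-C_2\sqrt t)\mathcal D-Q+C_1\sum_{U_1}\Omega_x(g_xw_0)$$

and $C_2$ does not depend on $C_1$.

Let $f^*$ minimize $\Psi$ over the variables in $I$. The last term of $\Psi$ is convex, so

$$\Psi(f^*+v)\ge\Psi(f^*)+(1-C_2\sqrt t)\mathcal D(v)-Q(v).$$

The form $A=C_2\sqrt t\,\mathcal D+Q$ is at most $\mathcal D/2$. Diagonalizing it gives $\mathbf Ee^{nA(v)}\le e^{2\mathbf E\,nA(v)}\le e^{C\sqrt t|U|}$. Thus

$$\int e^{-n\Psi}df_I\le Z_0\exp\big(-n\Psi(f^*)+C\sqrt t\,|U|\big).\tag{11}$$

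*Lower bound.* Let $d(e)$ be the smaller value of $d$ at the ends of $e$. Put

$$\beta_e=\frac\pi2\min\Big(1,\frac{(d(e)-r)_+}{\xi}\Big),\qquad u=gf^*-w_0,\qquad f'=w_0+u\sin\beta.$$

Then $f'=gf$ off $I$, and $f'=w_0$ on all bonds touching $U_0$. Apply Jensen's inequality with the trial field $f'+v$. Equations (3) and (10) and the moments of $v$ give

$$\int e^{-n\mathcal H_{\rm in}(\,\cdot\,,g\alpha)}df_I\ge Z_0\exp\big(-n\Psi'(f')-n\mathcal R-C\sqrt t\,|U|\big),\tag{12}$$

where the values off $I$ are $gf$ and $\Psi'=(1+C\sqrt t)\mathcal D+C\sum_U\omega(\phi_x-w_0)$.

Only $U_1$ contributes to $\Psi'(f')$. There we use $D_x(u)=\frac1{72}\sum_{e,e'\ni x}|u_e-u_{e'}|^2$ and the standard localization inequality

$$|u_e\sin\beta_e-u_{e'}\sin\beta_{e'}|^2\le|u_e-u_{e'}|^2+(\beta_e-\beta_{e'})^2|u_e||u_{e'}|.$$

For bonds at a common site, $(\beta_e-\beta_{e'})^2\le Ct$. With $\Omega_x=\Omega_x(g_xw_0)$ evaluated at $f^*$, Eq. (5) therefore gives

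$$D_x(f')\le D_x(f^*)+C\Omega_x,\qquad\omega((Pf')_x-w_0)\le8\omega((Pu)_x)+Ct\sum_{e\ni x}|u_e|^2\le C\Omega_x.$$

Hence $\Psi'(f')\le\mathcal D_1(f^*)+C\sum_{U_1}\Omega_x$. On the other hand, $\Psi(f^*)\ge\mathcal D_1(f^*)+(C_1-C_2)\sum_{U_1}\Omega_x$. For large $C_1$ we obtain $\Psi'(f')\le\Psi(f^*)$.

The factor $Z_0$ cancels between (11) and (12). Integrate over the variables off $I$, on which $f\to gf$ preserves Lebesgue measure. Since $\sqrt t=\sigma^2nt^2\le\epsilon nt^2$, we get (9). ∎

## III. THERMODYNAMIC FUNCTIONS

### A. The local energy

Distances between blocks are measured in units of $\xi$.

**Lemma 4.** For small $\epsilon$ and $\sigma^2\le\epsilon$, and for every disorder configuration,

$$n\sum_{x\in B}\langle\Omega_x(w_0)\rangle\le CE\sum_{B'}e^{-c|B-B'|}\theta_{B'},\qquad\theta_{B'}=\epsilon+C_\epsilon X_{B'}+\mu(w_{B'}\ne w_0).\tag{13}$$

*Proof.* For any block $B'$,

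$$n\sum_{x\in B'}\Omega_x(w_0)\le8\mathcal C_{B'}+CE\,\mathbf 1[w_{B'}\ne w_0].\tag{14}$$

Let $a_j=\sum_{|B'-B|\le j}\langle\mathcal C_{B'}\rangle$. Apply (9) with $\Gamma=B$, $g=1$ and $r=(j+1)\xi$. Jensen's inequality and (14) give

$$a_j\le C(a_{j+4}-a_j)+CE\sum_{|B'-B|\le j+4}\theta_{B'}.$$

Thus $a_j\le\frac C{C+1}a_{j+4}+E\sum_{|B'-B|\le j+4}\theta_{B'}$. The $a_j$ are bounded because $\Lambda$ is finite. Iterating from $j=1$ and using (14) again proves (13). ∎

### B. Fluctuations of the free energy

**Lemma 5.** Suppose that sign fields $g,g'$ are constant on boxes and differ on at most $\nu$ boxes. For small $\sigma$,

$$\mathbb P\big(|F(g\alpha)-F(g'\alpha)|>sE\big)\le4\exp\Big[-c\min\Big(\frac{s^2}{\sigma^2\nu},\frac s\sigma\Big)\Big].\tag{15}$$

*Proof.* We use the exponential Efron–Stein inequality ([15], Theorem 2, with $\theta=1/(2|\lambda|)$). Let $F$ be a function of independent variables, and let $F^{(i)}$ be its value after the $i$th is resampled. Then

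$$\mathbb Ee^{\lambda(F-\mathbb EF)}\le\mathbb Ee^{2\lambda^2V},\qquad V=\sum_i\mathbb E'(F-F^{(i)})^2,$$

where $\mathbb E'$ averages over the resampling.

Given the other bonds, $\zeta_e$ has density proportional to $\exp(-n|\zeta_e|^2/6b)$ times the exponential of an $(n/3)$-Lipschitz function. Hence $\langle e^{4|\Phi_x|}\rangle\le C$. Changing one type at $x$ therefore changes $\log Z$ by at most

$$\log\langle e^{2|\Phi_x|}\rangle\le C\langle|\Phi_x|^2\rangle^{1/2}.$$

It changes the quadratic term in $F$ by at most $C|(G_1h)_x|+C/n\le C\sqrt t\,(1+Y_x)$.

Put $\bar X_B=\sum_{B'}e^{-c|B-B'|}(1+X_{B'})$. By Lemma 4 with fixed $\epsilon$, the block average of $\langle\omega(\Phi_x)\rangle$ is at most $Ct^2\bar X_B$. Since $|\Phi|^2\le\sqrt{2\omega(\Phi)}+2\omega(\Phi)$,

$$\xi^{-3}\sum_{x\in B}\langle|\Phi_x|^2\rangle\le C\min\big(1,\;t\bar X_B^{1/2}+t^2\bar X_B\big)\le Ct\bar X_B^{1/2}.$$

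Let $A$ be the set where $g\ne g'$, and condition on the disorder outside $A$. Then

$$V\le Cnt\xi^3\sum_{B\subset A}\bar X_B^{1/2}\le C\sigma^2E^2\sum_{B\subset A}\bar X_B^{1/2}.$$

The last sum is at most $\sum_{B'}c_{B'}(1+X_{B'}^{1/2})$, with $c_{B'}\le C$ and $\sum c_{B'}\le C\nu$. Split the blocks into boundedly many classes on which the $X_{B'}$ are independent. Hölder's inequality and (6) give

$$\mathbb E\exp\big(\lambda(F-\mathbb E[F\mid\alpha_{A^c}])\big)\le e^{C\lambda^2\sigma^2E^2\nu}\qquad\text{for }|\lambda|\sigma E\le c.$$

The disorder law is invariant under sign fields. So this bound holds for $F(g\alpha)$ and $F(g'\alpha)$, and they have the same conditional mean. Chernoff's bound gives (15). ∎

Fix a reference box. Call $(\Gamma,g)$ *admissible of size $k$* if $\Gamma$ is a connected union of $k$ boxes that contains or surrounds the reference box, and $g$ is as in Lemma 3. Let $\Gamma^+$ consist of $\Gamma$ and the boxes touching it.

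**Lemma 6.** Let $0<\epsilon'<1$. If $\sigma$ is small enough, then with probability at least $1-\epsilon'$ every admissible pair, of any size $k$, satisfies

$$F(g\alpha)-F(\alpha)\le7\epsilon'Ek,\qquad\sum_{B\subset\Gamma^+}X_B\le31\epsilon'k.\tag{16}$$

*Proof.* Treat the boxes as lattice points. The set $\Gamma^+$ lies on a walk of length $Ck$ from the reference box. Any $q\le Ck$ of its points, with repetitions allowed, can be listed so that their increments have total $\ell^1$ norm at most $Ck$. Over all $\Gamma$ of size $k$, the number of such lists is at most

$$2^{3q}\binom{Ck+3q}{3q}\le(Ck/q)^{3q}.\tag{17}$$

Let $g_j$ be constant on dyadic cubes of side $2^j$, equal on each to the most frequent value of $g$, with ties broken by a fixed rule. At most $6k$ nearest-neighbor pairs have different values of $g$.

Consider one cube, or two cubes sharing a face. By the $\ell^1$ Poincaré inequality, the number of points not carrying the most frequent value is at most $C2^j$ times the number of disagreeing pairs inside. This has two consequences.

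- The fields $g_j$ and $g$ differ at no more than $C2^jk$ points.
- If $g_j$ jumps across a face, the two cubes contain at least $c4^j$ disagreeing pairs, and hence a point of $\Gamma$.

So $g_j$ jumps across at most $Ck4^{-j}$ faces, and $g_j=1$ once $4^j>Ck$. Since $g_j$ is determined by its jumps, (17) leaves at most $\exp[C(j+1)k4^{-j}]$ choices for $(g_j,g_{j+1})$.

Apply (15) to each choice, with $s=\epsilon'k2^{-j/4}$. The failure probability is at most $4\exp(-c\epsilon'^2k2^{-3j/2}/\sigma)$. For small $\sigma$ this outweighs the number of choices. Because $4^j\le Ck$, the total failure probability is at most

$$\sum_kC\log(2k)\exp(-c\epsilon'^2k^{1/4}/\sigma),$$

which tends to zero with $\sigma$. Summing the increments over $j$ gives the first inequality.

For the second, let $\hat X$ be the sum of $X_B$ over a box. By (6),

$$\mathbb P(\hat X>2^j\epsilon')\le p_j:=C\exp(-c\sqrt{2^j\epsilon'}/\sigma^2).$$

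Boxes that do not touch have independent $\hat X$. Take $q=\lceil k4^{-j}\rceil$. By (17), the probability that some $\Gamma^+$ of size parameter $k$ contains $q$ boxes with $\hat X>2^j\epsilon'$ is at most $[(C4^j)^3p_j^{1/8}]^q$. The sum over $j\ge0$ and $k\ge1$ tends to zero with $\sigma$. Outside these events,

$$\sum_{\Gamma^+}\hat X\le27k\epsilon'+\sum_j2^{j+1}\epsilon'k4^{-j}=31\epsilon'k.\qquad∎$$

### C. The polarization: proof of Theorem 1

If touching blocks $B,B'$ have different labels, then

$$\mathcal C_B+\mathcal C_{B'}\ge n\xi^3\omega(w_B-w_{B'})/8\ge2\theta E$$

for an absolute constant $\theta>0$. Call a box *good* if the sum of $\mathcal C_B$ over it is less than $\theta E$, and *bad* otherwise. All blocks of a good box have one label, and touching good boxes share it. Boxes outside $\Lambda$ are good, with label $w_0$.

A *contour* $\Gamma$ is a connected component of bad boxes. In each component of $\Gamma^c$, the boxes touching $\Gamma$ are good and form a connected set ([16], Appendix B.15). They therefore have a common label.

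Suppose the reference box is not good with label $w_0$. Then some contour contains or surrounds it, and the outermost such contour $\Gamma$ has exterior label $w_0$. On each component of $\Gamma^c$, let $g$ be the sign matrix taking its label to $w_0$. Put $g=1$ on $\Gamma$. Ends of frozen bonds lie in $\Gamma$ or in its exterior, so $(\Gamma,g)$ is admissible. Let $k$ be its size.

We have $\sum_{B\subset\Gamma}\mathcal C_B\ge\theta Ek$, while the corresponding sum over $\Gamma^+\setminus\Gamma$ is at most $26\theta Ek$. The shells $U_1$ with $r=3j\xi$, $1\le j<N/3$, are disjoint subsets of $\Gamma^+\setminus\Gamma$. One of them therefore satisfies

$$n\sum_{U_1}\Omega_x(g_xw_0)\le\frac{26\theta Ek}{N/3-1}.$$

Fix $N$ so that $26C_1/(N/3-1)\le c_1/2$. For this shell, the exponent on the left of (9) is at least $c_1\theta Ek/2$.

On the event (16), Markov's inequality bounds the probability of a given triple $(\Gamma,g,j)$ by

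$$\exp\big[-Ek\big(c_1\theta/2-C\epsilon-7\epsilon'-31C_\epsilon\epsilon'\big)\big].$$

Choose $\epsilon$, then $\epsilon'$, small enough that this is at most $e^{-c_1\theta Ek/4}$. There are at most $e^{Ck}$ triples of size $k$, and $E\ge\sigma^{-2}$. Since $\epsilon'$ can be taken arbitrarily small,

$$\sup_{\Lambda,B}\mathbb E\,\mu(w_B\ne w_0)\to0\qquad\text{as }\sigma\to0.$$

Also $\mathbb EX_B\le C\sigma^4$. Lemma 4 now shows that the block average of $\mathbb E\langle\omega(\phi_x-w_0)\rangle$ is $o(t^2)$, uniformly in all parameters.

Restore the spins at the sites that carry disorder. Given $\zeta$, the average $m_x$ has mean $\nabla\bar\psi(\Phi_x)+y_x\cdot\nabla\psi(\Phi_x)$ and centered fourth moment at most $C/n^2$. The function $\nabla\bar\psi$ is bounded and Lipschitz, and $\nabla\bar\psi(w_0)=m_*$. Hence

$$\mathbb E\langle|m_x-m_*|^4\rangle\le C\,\mathbb E\big(\langle\omega(\phi_x-w_0)\rangle+t^2Y_x^4+n^{-2}\big).$$

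The block average of the right side is $o(t^2)$, because $n^{-2}\le\sigma^4t^2$.

Average the joint law of spins and disorder over translations in the bulk of $\Lambda$, and take a weak limit point as $\Lambda\uparrow\mathbb Z^3$. The limit is translation invariant and has the correct disorder marginal. Conditioned on the disorder it is a Gibbs state for (1), because the interaction has finite range. It obeys (2) when $\sigma$ is small.

The construction is invariant under permutations of the spin axes. So $\mathbb E\langle m_0\rangle$ is parallel to $(1,1,1)$, and it is nonzero by (2). By the ergodic theorem it is almost surely the spatial average of $\langle m_x\rangle$. Applying the eight sign matrices to spins and disorder gives eight distinct states. ∎

## IV. DISCUSSION

We now show that the exponent $2/3$ comes from the model and not from the method.

*Proof of Theorem 2.* Norms refer to the joint law of disorder and spins. Let $M=\|m_0\|_4+n^{-1/2}$, and suppose that $M\le\delta n^{-1/3}$ with $\delta\le1$. Attach the Gaussian field $\zeta$ to the given state, and put $\bar m=\langle m\rangle$. Then $\langle\Phi\rangle=bK\bar m$, $\|\Phi_0\|_4\le CM$, and

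$$\bar m_x=\langle\nabla\bar\psi(\Phi_x)+y_x\cdot\nabla\psi(\Phi_x)\rangle.$$

Taylor expansion at $\Phi=0$, with $b\chi=1+bt$, gives

$$(1-K)\bar m=h+A\,K\bar m+\mathcal R,\qquad A_x=b\,y_x\cdot\nabla^2\psi(0),\tag{18}$$

where

$$\|\mathcal R_x\|_{4/3}\le C(|t|M+M^3+n^{-1/2}M^2)\le C/n.$$

In three dimensions the gradient of the lattice Green function is square summable. Hence $h$ and $A$ are divergences of stationary bond fields with $L^2$ norms at most $Cn^{-1/2}$. Multiply (18) by $\bar m$, average, and sum by parts in the term containing $h$:

$$\|\nabla\bar m\|_2^2\le Cn^{-1/2}\|\nabla\bar m\|_2+Cn^{-1/2}M^2+CM/n.$$

Thus $\|\nabla\bar m\|_2\le Cn^{-1/2}$.

Now sum (18) against $\varphi(x/L)$, where $\varphi$ is a fixed smooth bump and $L=\epsilon n^{1/3}$. We estimate each term in $L^1$.

- The left side is at most $CLM$.
- The term with $h$ is at least $c(\rho L^3/n)^{1/2}$, by the central limit theorem.
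- The term with $A$, after summation by parts, is at most $CL^3n^{-1/2}(M/L+n^{-1/2})$.
- The term with $\mathcal R$ is at most $CL^3/n$.

Therefore

$$c\sqrt\rho\,\epsilon^{3/2}\le C\big(\epsilon\delta+\epsilon^2n^{-1/6}+\epsilon^3\big).$$

Here $\rho$ is bounded below, since $h_R/J>0$ is fixed and $T$ is near $T_0$. The inequality fails if we choose $\epsilon$ small, then $\delta$ small, then $n$ large. This proves the lower bound. Finally, (2) implies $\mathbb E\langle|m_0|^4\rangle\le16|m_*|^4\le Ct^2$, which contradicts that bound for $0<t\le c'n^{-2/3}$. ∎

If a site represents an $R\times R\times R$ cell of dipoles, the critical region has width of order $R^{-2}$. At its edge the wall energy $E$, in units of $T$, is still of order $n^{2/3}$. It is the disorder, rather than thermal fluctuation, that ends the mean-field regime.

Reference [3] attributes the order to higher tensor couplings of a nonabelian random field, and expects it to survive for isotropic continuous spins. Our proof does not use that mechanism. The tensor couplings all sit in the remainder $R_x$, and the order rests on the cubic anisotropy $\lambda_2>0$ in (4). Theorem 1 thus lends no support to order in the isotropic model, where it is known to be absent for Gaussian vector random fields [17].

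The results have three limitations. They require large $n$, with constants we have not evaluated, so they do not prove the findings of Ref. [3] at $n=1$. They do not cover negative $h_R$. Theorem 2 excludes mean-field order inside the critical region, but it does not decide whether weaker order survives there, and it does not determine $\bar\eta$.

## V. CONCLUSION

The three-dimensional ${\bf O}_{12}$ model with two random Potts fields per spin, and many spins per site, has a [111] ferroelectric phase for every $h_R\ge0$, including $h_R=\infty$. The phase extends to within $Cn^{-2/3}$ of the mean-field transition, with polarization of order $\sqrt t$. For $h_R>0$ this description fails closer to the transition. The random field Ginzburg criterion is therefore exact for this model, up to a constant factor.
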